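\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Hard Quotas and Exactly Equal Chances\\ in General Federated Assemblies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{federated assembly}, citizens' assemblies form a directed acyclic graph, and each is filled from the assemblies directly below it. Halpern, Procaccia, Shapiro and Talmon asked whether a single lottery can give all members of a population the same chance of serving, while giving every child its share of the seats both in expectation and, rounded down, in every draw. We show that the answer is yes on arbitrary graphs, with no loss in any of these guarantees, under two regularity conditions of the kind they use: overlaps are bounded, and no child makes up almost all of its parent. The assembly size needs to grow only logarithmically with the size of the instance, and the lottery can be computed in expected polynomial time. The second condition cannot be dropped, but without it we still meet every quota and give everyone nearly their fair chance. We also show how to maintain hard quotas and nearly fair chances as people join and leave, while replacing few members.
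\end{abstract}

\section{Introduction}

A \emph{citizens' assembly} draws its legitimacy from two promises. Everyone has the same chance of being chosen, and the body that is chosen resembles the population. The first promise is about the lottery, and the second is about its outcome. Much of the algorithmic work on sortition is concerned with keeping both at once~\cite{FGGHP21,FGGP20}.

\paragraph{Federated assemblies.}
Halpern, Procaccia, Shapiro and Talmon~\cite{HPST25} proposed letting assemblies federate. People sign up for any number of leaf assemblies, and each federation is staffed by sitting members of its children. Populations may overlap, and a child may have many parents. The lottery should have three properties.
\begin{itemize}
\item \emph{Individual representation:} all people in the population of an assembly are equally likely to sit on it.
\item \emph{Ex ante child representation:} each child receives at least its proportional share of its parent's seats in expectation.
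\item \emph{Ex post child representation:} each child receives at least that share, rounded down, in every draw.
\end{itemize}
They obtain all three properties for trees with disjoint leaf populations. For \emph{semi-laminar} instances, in which a tree of regions is crossed with a set of topics, they obtain them under regularity conditions, except that a child may fall one seat short. They leave the general case open, and report experiments in which no instance was found to be infeasible. They also ask how assemblies could be updated locally when membership changes.

\paragraph{Technical challenge and our results.}
The difficulty comes from overlaps. A person who belongs to several children has several routes into the parent, so the parent must discount her. The discounted mass that a child offers is then random, whereas the child's quota is fixed. Normalizing this mass distorts the selection probabilities, and the distortions compound from level to level. Nor can a child adapt to its parent, since it may have many parents with different overlaps.

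We measure an instance by three parameters. Let $s$ be the number of people times the number of assemblies. Let $\varepsilon$ be a lower bound on the fraction of a child's population that remains after discounting. If nobody belongs to more than $m$ children of one federation, we can take $\varepsilon=1/m$. Finally, suppose that no child holds more than a $1-\delta$ fraction of its parent's population. The parameters $\varepsilon$ and $\delta$ are those of the semi-laminar theorem of~\cite{HPST25}.

Our main result (Theorem~\ref{thm:exact}) is that, for an absolute constant $C$, \emph{all three properties hold exactly on every graph} whenever the assembly size satisfies
\[
n\ \ge\ \frac{C\log s}{\varepsilon\delta^2}.
\]
We assume nothing about the depth of the graph, the number of parents of a node, or the number of people who share a pattern of memberships. The lottery can be written out in expected polynomial time. The semi-laminar theorem needs only $n\ge 2/(\varepsilon\delta)$, so our result does not replace it for small assemblies.

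The proof has two parts. First, we reserve most of each assembly for a \emph{core}, which is passed upward without any normalization (Section~\ref{sec:near}). This costs a small margin once, however deep the graph is. Second, we show that the remaining seats can push every selection probability up or down by more than the errors made in filling them. Duality then turns approximate control into exact equality (Section~\ref{sec:exact}).

The same tools cover instances with dominant children. There we can keep every quota and give each person a $1-O(\sqrt{\log s/(\varepsilon n)})$ fraction of her fair chance (Theorem~\ref{thm:near}). Alternatively, on graphs of moderate height, we can keep all three properties exactly and make each level slightly smaller than the one below (Corollary~\ref{cor:shrink}).

In Section~\ref{sec:dynamic} we turn to changing populations. Under the conditions of the main result, we maintain hard quotas and nearly fair chances online. An update touches only assemblies whose population contains the person concerned, and it replaces few of their members (Theorem~\ref{thm:dynamic}).

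Section~\ref{sec:limits} shows that some hypotheses are needed. The three properties can be incompatible when $\delta$ is of order $1/n$. With no restriction on size and overlap, hard quotas can cost someone a tenth of her chance, however large $n$ is.

\paragraph{Related work.}
The closest work is~\cite{HPST25}. Our way of routing each person through one child is related to their split of an assembly into selectable and unselectable members, and to the treatment of unions of sets by Karp, Luby and Madras~\cite{KLM89}. For a single panel, Flanigan et al.\ obtain nearly equal end-to-end probabilities with approximate quotas~\cite{FGGP20}, and optimize fairness subject to hard quotas~\cite{FGGHP21}. Shapiro and Talmon~\cite{ST25} study evolving federations, with participation that becomes fair in the limit once the structure stabilizes. Kalayci and Micha~\cite{KM26} study sequences of panels in a metric space. Work on multi-level and randomized apportionment~\cite{SSW25,GPP22} rounds seat counts, but does not have to fill the seats with people who belong to several groups.

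We rely on three known techniques. The rounding step is pivotal sampling~\cite{DT98,Sri01}, in the tree form whose stability was shown by Chen et al.~\cite{CDKLNS17}; see Naor et al.~\cite{NRSSVW25} for an exposition and improvements. We derive tail bounds from negative correlation, as do Panconesi and Srinivasan~\cite{PS97}. Extracting a lottery from an algorithm for the dual problem follows Carr and Vempala~\cite{CV02}. What is new here is the construction of the cores and of that dual algorithm.

\section{Model}

We use the model of~\cite{HPST25}. An \emph{instance} consists of a directed acyclic graph $G$ and a finite set $N$ of people. Each person $i$ is signed up for a nonempty set $L_i$ of leaves. The other nodes are \emph{federations}. An edge $e=(f,c)$ leads from a federation $f$ to a \emph{child} $c$, and $E(f)$ is the set of edges leaving $f$. Whenever an edge is called $e$, its ends are called $f$ and $c$. The population $N_\ell$ of a leaf consists of those signed up for it, and the population $N_f$ of a federation is the union of its children's populations.

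An \emph{assignment} chooses an assembly $A_v\subseteq N_v$ of size $n_v$ for each node $v$, such that every member of $A_f$ sits on the assembly of some child of $f$. In~\cite{HPST25} all sizes equal one number $n$. Sections~\ref{sec:near} and~\ref{sec:exact} allow any sizes with $1\le n_v\le|N_v|$ and $n_f\le n_c$ on every edge, and there $n$ denotes the smallest size. The \emph{fair chance} at $v$ is $p_v=n_v/|N_v|$.

Let $m(i,f)$ be the number of children of $f$ whose population contains $i$. The weight and share of an edge are
\[
w_e=\sum_{i\in N_c}\frac1{m(i,f)},\qquad q_e=\frac{w_e}{|N_f|}.
\]
The shares in $E(f)$ sum to one. We also write
\[
\rho_e=p_f/p_c\le 1,\qquad \mu_e=p_cw_e,\qquad\text{so that}\qquad n_fq_e=\rho_e\mu_e .
\]
Thus $\mu_e$ is the discounted mass that the child offers on average, and $\rho_e$ is the rate at which the parent should accept it.

\paragraph{Desired properties.}
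A lottery over assignments satisfies \emph{individual representation} if $\Pr[i\in A_v]=p_v$ for all $v$ and $i\in N_v$. It satisfies \emph{ex ante child representation} if $\E|A_f\cap A_c|\ge n_fq_e$ on every edge. It satisfies \emph{ex post child representation} if $|A_f\cap A_c|\ge\floor{n_fq_e}$ on every edge in every outcome.

\paragraph{Regularity conditions.}
An instance is \emph{$\varepsilon$-regular} if $w_e\ge\varepsilon|N_c|$ on every edge. This implies $\mu_e\ge\varepsilon n$. It is \emph{$\delta$-balanced} if $\rho_e\le1-\delta$ on every edge. For equal sizes, this says that $|N_c|\le(1-\delta)|N_f|$. We assume that $G$ has an edge, and set
\[
s=|N|\cdot|G|,\qquad \Lambda=2\cdot10^4\,\ln s ,
\]
where $|G|$ is the number of nodes. There are at most $s^2$ edges, and $p_f/m(i,f)\ge 1/s$ and $p_v\ge1/s$. Our hypotheses have the form $\varepsilon\eta^2n\ge\Lambda$ with $0<\eta<1$. They imply $s\ge n>10^4$ and $\eta\ge s^{-1/2}$.

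\paragraph{Seatings.}
Our assignments credit each seat to one child. A \emph{seating} is an assignment together with a partition of each $A_f$ into \emph{delegations} $B_e\subseteq A_c$, for $e\in E(f)$, whose sizes $K_e$ lie in $\{\floor{n_fq_e},\ceil{n_fq_e}\}$. A lottery over seatings always satisfies ex post child representation. It satisfies ex ante child representation if $\E K_e=n_fq_e$ on every edge.

Suppose that the children's assemblies are fixed, and that we have counts $K_e$ as above with $\sum_{e\in E(f)}K_e=n_f$. Any disjoint sets $B_e\subseteq A_c$ with $|B_e|\le K_e$ can be \emph{completed} to delegations one person at a time. Indeed, while fewer than $n_f\le |A_c|$ seats are taken, $A_c$ has an unused member. In particular, any leaf assemblies and any such counts extend to a seating.

\section{Nearly Equal Chances}\label{sec:near}

To see the idea, let each person pick one of her routes into $f$ at random, and let $f$ accept each person arriving along $e$ with probability $\rho_e$. This gives exactly the right probabilities, but only the right number of people on average. We therefore start at the leaves with slightly too few people. Every level then has the same relative amount of room, and the spare seats can be used to meet the quotas.

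\subsection{Cores}

Call $\{0,1\}$-valued random variables $\xi_j$ \emph{negatively correlated} if
\begin{equation}\label{eq:nc}
\E\prod_j(1+\theta_j\xi_j)\ \le\ \prod_j(1+\theta_j\E\xi_j)
\end{equation}
whenever all $\theta_j$ lie in $[0,\infty)$ or all lie in $[-1,0]$. The property survives multiplying the $\xi_j$ by independent $\{0,1\}$-valued coins, since this only rescales the $\theta_j$. It also survives combining independent families. The next lemma is known~\cite{DT98,Sri01,CDKLNS17}, and Appendix~\ref{app:round} proves it in the form we need.

\begin{lemma}\label{lem:round}
Let $J$ be a finite set partitioned into blocks. Every $r\in[0,1]^J$ with an integer sum can be rounded in polynomial time to a random $\xi\in\{0,1\}^J$ with the same sum, as follows.
\begin{enumerate}
\item[(a)] $\E\xi=r$, and on each block the sum of $\xi$ is the floor or ceiling of the sum of $r$.
\item[(b)] The coordinates of $\xi$ are negatively correlated.
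\item[(c)] Given $\xi$ and another vector $r'$ with the same sum, we can draw in polynomial time a rounding $\xi'$ of $r'$ with $\E\|\xi-\xi'\|_1=O(\log|J|)\,\|r-r'\|_1$.
\end{enumerate}
\end{lemma}

Process the leaves first, and then each federation after its children. A \emph{core process} of density $\alpha\in[1/2,1]$ produces sets $C_v\subseteq N_v$ as follows.
\begin{enumerate}
\item[(C1)] Independently at each leaf $\ell$, draw a uniform assembly $A_\ell$. Put each of its members in $C_\ell$ independently with probability $\alpha$.
\item[(C2)] At a federation $f$, each $i\in N_f$ independently \emph{designates} a uniformly random child containing her. Let $W_e$ be the set of members of $C_c$ who designate $c$. The sets $W_e$, $e\in E(f)$, are disjoint.
\item[(C3)] Choose $C_f\subseteq\bigcup_{e\in E(f)}W_e$. Conditional on the designations at $f$ and on all randomness at earlier nodes, each $i\in W_e$ must be chosen with probability exactly $\rho_e$, and the choices must be negatively correlated.
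\end{enumerate}
The designations at $f$ are independent of all randomness at earlier nodes. Different nodes may share descendants, so their cores can be highly dependent. Nevertheless, concentration holds at every depth with the same constants.

\begin{lemma}\label{lem:core}
In a core process, $\Pr[i\in C_v]=\alpha p_v$ for $i\in N_v$, and $\Pr[i\in W_e]=\alpha p_c/m(i,f)$ for $i\in N_c$. Moreover, let $T=\sum_{i\in W_e}g_i$ for fixed numbers $g_i\in[0,2]$. Then, for $0<\gamma<1$,
\[
\Pr\big[\,|T-\E T|>\gamma\,\E T\,\big]\le2\exp(-\gamma^2\,\E T/6).
\]
\end{lemma}

\begin{proof}
The probabilities follow by induction from $\rho_ep_c=p_f$. For the tail bound, take a set $I$ of people and one node $u(i)$ with $i\in N_{u(i)}$ for each $i\in I$. We claim that, for $\theta$ as in~\eqref{eq:nc},
\begin{equation}\label{eq:joint}
\E\prod_{i\in I}\big(1+\theta_i\one[i\in C_{u(i)}]\big)\le\prod_{i\in I}\big(1+\theta_i\alpha p_{u(i)}\big).
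\end{equation}
We induct on the last node, in processing order, among the $u(i)$.

Suppose that all $u(i)$ are leaves. A uniform subset of fixed size has negatively correlated indicators, as we see by rounding a constant vector with Lemma~\ref{lem:round} and permuting the result at random. So~\eqref{eq:joint} follows from (C1).

Otherwise, let $f$ be the last node, and condition as in (C3). For each $i$ with $u(i)=f$, let $e=(f,c)$ be the edge that she designates. By (C3), we get an upper bound by replacing her factor with $1+\theta_i\rho_e\one[i\in C_c]$, for all these $i$ at once. Now keep the designations at $f$ fixed and apply the induction hypothesis, with $c$ in place of $u(i)$ and $\theta_i\rho_e$ in place of $\theta_i$. Her factor becomes $1+\theta_i\rho_e\alpha p_c=1+\theta_i\alpha p_f$, whichever child she designated. This proves~\eqref{eq:joint}.

It follows that the indicators of $C_c$ are negatively correlated, and hence so are those of $W_e$. Take $\theta_i=\exp(\lambda g_i)-1$ for any real $\lambda$. Then~\eqref{eq:nc} bounds $\E\exp(\lambda T)$ by its value for independent indicators. The usual Chernoff bound for summands in $[0,2]$ therefore applies.
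\end{proof}

\subsection{Filling the Seats}

Algorithm~\ref{alg:tickets} implements (C3) with tickets. The value of a ticket is its probability of winning, and the tickets of an edge have total value $n_fq_e$. Call an edge \emph{typical} if $\big||W_e|-\alpha\mu_e\big|\le\alpha\mu_e\eta/4$. Call a federation \emph{sound} if every edge leaving it or one of its descendants is typical. The random shifts $u_e$ matter only in Section~\ref{sec:dynamic}.

\begin{algorithm}[t]
\caption{Selection with hard quotas and nearly equal chances}\label{alg:tickets}
\begin{algorithmic}[1]
\State $\alpha\gets1-\eta/2$; draw $A_\ell$ and $C_\ell$ at every leaf as in (C1)
\For{each federation $f$, after its children}
  \State Draw designations and form the sets $W_e$ as in (C2)
  \For{$e\in E(f)$}
    \State $M_e\gets\floor{\mu_e-u_e}$, where $u_e$ is uniform in $[0,1)$
    \State Issue $M_e$ ordinary tickets of value $\rho_e$ and two blank tickets of value $\rho_e(\mu_e-M_e)/2$
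    \State Give distinct ordinary tickets to $\min(M_e,|W_e|)$ members of $W_e$
  \EndFor
  \State Draw winning tickets by Lemma~\ref{lem:round}, with one block per edge
  \State $K_e\gets$ the number of winning tickets of $e$, for each $e\in E(f)$
  \State $C_f\gets$ the holders of winning tickets
  \State Add each member of each $W_e$ who has no ticket to $C_f$, independently with probability $\rho_e$
  \State For each $e\in E(f)$, set $B_e\gets C_f\cap W_e$ if $f$ is sound, and $B_e\gets\emptyset$ otherwise
  \State Complete the sets $B_e$ to delegations of sizes $K_e$, and let $A_f$ be their union
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:near}
Let $0<\eta<1$. On every $\varepsilon$-regular instance with $\varepsilon\eta^2n\ge\Lambda$, Algorithm~\ref{alg:tickets} satisfies ex ante and ex post child representation, and $\Pr[i\in A_v]\ge(1-\eta)p_v$ for all $v$ and $i\in N_v$.
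\end{theorem}

\begin{proof}
Since $0\le\mu_e-M_e<2$, all ticket values lie in $[0,1]$. At $f$ they sum to $n_f$. By Lemma~\ref{lem:round}, the counts $K_e$ are valid and have means $n_fq_e$, and the sets $C_v$ form a core process.

On a typical edge, $|W_e|\le(1-\eta/4)\mu_e\le\mu_e-2\le M_e$. So everyone in $W_e$ has a ticket, and $|C_f\cap W_e|\le K_e$. By induction, at a sound federation we have $W_e\subseteq C_c\subseteq A_c$, the completion step is possible, and $C_f\subseteq A_f$. At other federations we complete empty sets. The output is therefore always a seating, and both forms of child representation hold.

By Lemma~\ref{lem:core}, an edge is atypical with probability at most $2\exp(-\eta^2\varepsilon n/192)\le2s^{-100}$. So all edges are typical except with probability at most $s^{-97}$. Hence $\Pr[i\in A_v]\ge\alpha p_v-s^{-97}\ge(1-\eta)p_v$.
\end{proof}

\section{Exactly Equal Chances}\label{sec:exact}

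We now come to the main result.

\begin{theorem}\label{thm:exact}
Every $\varepsilon$-regular, $\delta$-balanced instance with $\varepsilon\delta^2n\ge\Lambda$ has a lottery that satisfies individual representation, ex ante child representation and ex post child representation. Such a lottery, given as a list of assignments with rational probabilities, can be computed in expected polynomial time.
\end{theorem}

Represent a seating by the vector $a$ with coordinates $a_{\ell,i}=\one[i\in A_\ell]$ for $i\in N_\ell$, and $a_{e,i}=\one[i\in B_e]$ for $i\in N_c$. Our target is the vector $x$ with
\[
x_{\ell,i}=p_\ell,\qquad x_{e,i}=\frac{p_f}{m(i,f)} .
\]
Suppose that a lottery over seatings has mean $x$. Summing $x_{e,i}$ over $e\in E(f)$ gives $\Pr[i\in A_f]=p_f$, and summing over $i$ gives $\E K_e=n_fq_e$. So it suffices to write $x$ as a convex combination of seatings.

\subsection{Steering the Probabilities}

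In a balanced instance, a child's core contains more people than its parent needs. We can therefore fill a whole delegation from the core, and have some freedom in choosing whom to favor. The next lemma uses this freedom at all edges at once. Favoring someone at one node does not change her chance of entering its core, so the adjustments do not accumulate.

\begin{lemma}\label{lem:steer}
Assume the hypotheses of Theorem~\ref{thm:exact}, and let $\tau=\delta/4$. Let $\sigma_{e,i}\in[-1,1]$ satisfy $\sum_{i\in N_c}\sigma_{e,i}x_{e,i}=0$ for every edge $e$. We can sample in polynomial time a seating whose leaf assemblies are uniform, whose counts satisfy $\E K_e=n_fq_e$, and for which
\[
\big|\Pr[i\in B_e]-(1+\tau\sigma_{e,i})\,x_{e,i}\big|\le\tfrac{\tau}{2}\,x_{e,i}\qquad\text{for all $e$ and $i\in N_c$.}
\]
\end{lemma}

\begin{proof}
Put $\alpha=1-\delta/2$, $\gamma=\delta/16$ and $g_{e,i}=1+\tau\sigma_{e,i}$. We build a core process of density $\alpha$. Steps (C1) and (C2) are given, so we describe (C3) at a federation $f$.

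Let $T_e=\sum_{i\in W_e}g_{e,i}$, and call $e$ \emph{good} if $|T_e-\alpha\mu_e|\le\gamma\alpha\mu_e$. For a good edge, form a block with one coordinate for each $i\in W_e$, of value
\[
r_{e,i}=\frac{g_{e,i}\,\rho_e\mu_e}{T_e}.
\]
These values sum to $n_fq_e$, and
\[
\rho_e\ \le\ \rho_e\,\frac{1-\tau}{\alpha(1+\gamma)}\ \le\ r_{e,i}\ \le\ \frac{(1-\delta)(1+\tau)}{\alpha(1-\gamma)}\ \le\ 1 .
\]
The outer inequalities hold because $\alpha(1+\gamma)\le1-7\delta/16$, $\alpha(1-\gamma)\ge1-9\delta/16$ and $(1-\delta)(1+\tau)\le1-3\delta/4$. For an edge that is not good, form a block of $n_f$ blank coordinates of value $q_e$.

Round all the blocks at $f$ together by Lemma~\ref{lem:round}, and let $K_e$ be the rounded sum of block $e$. On a good edge, say that $i$ is \emph{selected} if her coordinate is rounded to one. Put each selected person in $C_f$ independently with probability $\rho_e/r_{e,i}$. On any other edge nobody is selected, and each member of $W_e$ is put in $C_f$ independently with probability $\rho_e$. This satisfies (C3), and $\E K_e=n_fq_e$.

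If all edges of $G$ are good, let $B_e$ be the set of people selected on $e$. This gives a seating, because by induction $B_e\subseteq W_e\subseteq C_c\subseteq A_c$ and $C_f\subseteq A_f$. Otherwise, keep the leaf assemblies and all counts $K_e$, and extend them to an arbitrary seating. In both cases the leaves and counts are the ones that we drew, so they have the stated properties.

The condition on $\sigma$ and Lemma~\ref{lem:core} give $\E T_e=\alpha\mu_e\ge\varepsilon n/2$. The probability $\beta$ that some edge is not good therefore satisfies
\[
\beta\le2s^2\exp(-\delta^2\varepsilon n/3072)\le2s^{-4}.
\]
Fix $e$ and $i$, and let $\bar r=\rho_eg_{e,i}/\alpha\le1$. Then $\bar r\cdot\Pr[i\in W_e]=g_{e,i}x_{e,i}$. When $e$ is good and $i\in W_e$, we have $|r_{e,i}-\bar r|\le\bar r\gamma/(1-\gamma)$. So the probability that $i$ is selected on $e$ differs from $g_{e,i}x_{e,i}$ by at most
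\[
\frac{\gamma}{1-\gamma}\,g_{e,i}x_{e,i}+\beta\ \le\ \frac\tau3\,x_{e,i}+\beta .
\]
It differs from $\Pr[i\in B_e]$ by at most $\beta$. Finally, $2\beta\le4s^{-4}\le s^{-3/2}/24\le\tau x_{e,i}/6$.
\end{proof}

\subsection{From Steering to Equality}

The sampler of Lemma~\ref{lem:steer} need not have mean $x$ for any $\sigma$ that we can identify. However, it can do at least as well as $x$ in any given direction, and this is enough. The exact statements about leaves and counts are important here. The target may lie on the boundary of the feasible set, for example when a child that overlaps no sibling is entitled to a whole number of seats, and in such directions we cannot afford any error.

\begin{lemma}\label{lem:oracle}
Assume the hypotheses of Theorem~\ref{thm:exact}. Given any rational vector $y$, we can find in expected polynomial time a seating $a$ with $y\cdot a\ge y\cdot x$.
\end{lemma}

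\begin{proof}
For each edge $e$, let $t_e$ be a weighted median of the numbers $y_{e,i}$, with weights $x_{e,i}$. That is, $t_e$ is one of these numbers, and those strictly above it and those strictly below it each carry at most half of the weight. Set $\sigma_{e,i}=\operatorname{sign}(y_{e,i}-t_e)$ when $y_{e,i}\ne t_e$. The weights above and below $t_e$ differ by at most the weight at $t_e$. So we can give the remaining $\sigma_{e,i}$ a common value in $[-1,1]$ that makes $\sum_i\sigma_{e,i}x_{e,i}=0$.

For a seating $a$, write $Z=y\cdot(a-x)=Z_0+Z_1$, where
\begin{align*}
Z_0&=\sum_{\ell,i}y_{\ell,i}(a_{\ell,i}-p_\ell)+\sum_et_e(K_e-n_fq_e),\\
Z_1&=\sum_{e,i}(y_{e,i}-t_e)(a_{e,i}-x_{e,i}).
\end{align*}
Let $S=\sum_{e,i}x_{e,i}|y_{e,i}-t_e|$. Since $x_{e,i}\ge1/s$, every seating has $|Z_1|\le sS$. For the random seating of Lemma~\ref{lem:steer},
\[
\E Z_0=0,\qquad\E Z_1\ge\sum_{e,i}|y_{e,i}-t_e|\,\big(\tau-\tfrac\tau2\big)\,x_{e,i}=\frac{\tau S}2 .
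\]

We can maximize $Z_0$ over all seatings directly. Each leaf takes the people with the largest values $y_{\ell,i}$. Each federation rounds up the required number of its non-integral entitlements $n_fq_e$, choosing those with the largest $t_e$. We then extend these choices to a seating $a^\circ$. Its value $D=Z_0(a^\circ)$ is nonnegative, because $\E Z_0=0$.

If $D\ge sS$, then $Z(a^\circ)\ge0$, and we return $a^\circ$. Otherwise $S>0$, and every seating has $Z\le2sS$. Since $\E Z\ge\tau S/2$, the sampler returns a seating with $Z>0$ with probability at least $\tau/(4s)$. We repeat it until it does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Consider the following system in the unknown $y$:
\begin{equation}\label{eq:dual}
y\cdot(a-x)\le-1\qquad\text{for every seating $a$.}
\end{equation}
Lemma~\ref{lem:oracle} finds a violated inequality for every rational $y$, so this rational system is infeasible. By Farkas' lemma, there are $\lambda_a\ge0$ with $\sum_a\lambda_a=1$ and $\sum_a\lambda_a(a-x)=0$. This is the required lottery.

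To compute it, we use the ellipsoid method in the following form~\cite[Chapter~6]{GLS88}. Suppose that we have a separation oracle for an infeasible system of linear inequalities. Then, in time polynomial in the dimension and in the maximum encoding length of an inequality, the method collects oracle answers that are already jointly infeasible. Both parameters are polynomial for~\eqref{eq:dual}, and Lemma~\ref{lem:oracle} is an oracle whose answers are always correct. We obtain polynomially many seatings whose convex hull contains $x$, again by Farkas' lemma. One linear program gives the probabilities.
\end{proof}

Balance can also be created by making parents slightly smaller than their children. Let $h(v)$ be the length of a longest path from $v$ to a leaf.

\begin{corollary}\label{cor:shrink}
Take any $\varepsilon$-regular instance whose populations have at least $\bar n$ members, and let $d=\ceil{\sqrt{2\bar n\Lambda/\varepsilon}\,}$. If $d\,h(v)\le\bar n/2$ for all $v$, then all three properties can be satisfied exactly with the sizes $n_v=\bar n-d\,h(v)$.
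\end{corollary}

\begin{proof}
Let $\delta=d/\bar n$. Every edge has $\rho_e\le n_f/n_c\le1-\delta$. Also $n\ge\bar n/2$, so $\varepsilon\delta^2n\ge\Lambda$. Apply Theorem~\ref{thm:exact}.
\end{proof}

\section{Changing Populations}\label{sec:dynamic}

Redrawing every assembly whenever someone joins or leaves would be too disruptive. Algorithm~\ref{alg:tickets} lets us avoid this. A person keeps her tickets while others come and go, so a change in one person's status does not displace anyone else from the cores of the federations above.

In this section all assemblies have size $n$, and $G$ is fixed. The set $N$ contains all potential members, and $L_i=\emptyset$ means that $i$ is currently absent. An \emph{update} replaces the set $L_i$ of one person $i$. A node is \emph{affected} if its population contains $i$ before or after the update. Let $d_v$ be one plus the number of edges that lead from $v$, or from a descendant of $v$, to an affected child.

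\begin{theorem}\label{thm:dynamic}
Fix a sequence of updates in advance. Suppose that every instance along it is $\varepsilon$-regular and $\delta$-balanced, and that $\varepsilon\eta^2n\ge\Lambda$ for some $0<\eta\le\delta$. Algorithm~\ref{alg:tickets} has an online implementation that satisfies the conclusions of Theorem~\ref{thm:near} at all times. An update never changes the assembly of an unaffected node. The expected number of members that it replaces at an affected node $v$ is
\[
O\!\left(d_v\log s\cdot\frac{n}{|N_v|}\right).
\]
\end{theorem}

A newcomer must be seated with probability at least $(1-\eta)n/|N_v|$, so the bound is optimal up to the factor $O(d_v\log s)$. An update may also leave $L_i$ as it is and merely redraw the person's coins, which lets the lottery be refreshed one person at a time. The proof is in Appendix~\ref{app:dynamic}.

\section{Impossibility Results}\label{sec:limits}

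Both examples below use a single assembly size $n$. The first shows that balance cannot be dropped from Theorem~\ref{thm:exact}, even with one level of federations and mild overlaps. A dominant child would have to anticipate the needs of all its parents at once.

\begin{proposition}\label{prop:balance}
For every $n\ge4$ there is a $\frac12$-regular, $\frac1{80n+1}$-balanced instance with $s=O(n^6)$ in which no lottery satisfies both individual representation and ex post child representation.
\end{proposition}

\begin{proof}
Let $X$ consist of $2n$ groups of $40n$ people each, and let $Y$ consist of $n$ further people. One leaf $c$ has population $X$. For every set $T$ of four groups, with union $X_T$, add a leaf $c_T$ with population $X_T\cup Y$ and a federation $f_T$ with children $c$ and $c_T$. The stated parameters are immediate. The leaf $c_T$ is entitled to $81n/(80n+1)\ge1$ seats.

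Consider a lottery with both properties. The assembly $A_c$ always misses at least $n$ groups. By averaging, some $T$ has
\[
\Pr[A_c\cap X_T=\emptyset]\ge\binom n4\Big/\binom{2n}4\ge\frac1{70}.
\]
Let $O=X\setminus X_T$. People in $O$ can reach $f_T$ only through $c$, so $A_{f_T}\cap O\subseteq A_c\cap O$. When $A_c$ misses $X_T$, it lies inside $O$, whereas the quota of $c_T$ forces $A_{f_T}$ to have a member outside $O$. Hence $\E|A_c\cap O|-\E|A_{f_T}\cap O|\ge1/70$. By individual representation, this difference equals $|O|(p_c-p_{f_T})\le n/(80n+1)<1/80$, a contradiction.
\end{proof}

The second example shows that even the approximate guarantee of Theorem~\ref{thm:near} needs a hypothesis relating $n$ to the instance.

\begin{proposition}\label{prop:constant}
For every sufficiently large $n$ there is an instance in which every lottery with ex post child representation has $\Pr[i\in A_v]<0.9\,p_v$ for some node $v$ and some $i\in N_v$.
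\end{proposition}

\begin{proof}
Let $|N|=n^4$, and let a leaf $c$ have population $N$. For every $J\subseteq N$ of size $n^3-n^2$, make the following construction. For each $X\subseteq N\setminus J$ with $|X|\le n^2$, add a leaf $\ell_{J,X}$ with population $N\setminus(J\cup X)$. Then build a chain with one federation for each set of $n-2$ of these leaves. The children of that federation are those leaves and the previous node of the chain, which is $c$ for the first federation. Let $f_J$ be the last federation.

Each $\ell_{J,X}$ has at least $n^4-n^3$ members, and all multiplicities are at most $n-1$. So it is entitled to at least one seat in each of its parents.

Fix an assignment that meets all quotas. Put $X_1=\emptyset$ and $X_{k+1}=X_k\cup A_{\ell_{J,X_k}}$. The leaves $\ell_{J,X_1},\dots,\ell_{J,X_{n-2}}$ have pairwise disjoint assemblies, all of which avoid $J$. Their common parent in the chain therefore seats at most two people from $J$. People in $J$ can enter a federation of the chain only from the previous node, so
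\[
|A_{f_J}\cap J|\le\min\{2,|A_c\cap J|\}.
\]
For a fixed $A_c$ and a uniformly random $J$, the law of $|A_c\cap J|$ is hypergeometric and tends to Poisson with mean one. The mean of the right-hand side therefore tends to $2-3\exp(-1)<0.897$. So for large $n$, every lottery has some $J$ with $\E|A_{f_J}\cap J|<0.897$. The fair chances of the members of $J$ at $f_J$ sum to $1-1/n$, and the claim follows.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:exact} shows that hard quotas and exactly equal chances do not require a special graph structure. Bounded overlaps, balance and assemblies of logarithmic size are enough. Our constants are far too large for assemblies of ordinary size, and we have not tried to optimize them. The existence results are therefore asymptotic, and small instances still call for the column generation of~\cite{HPST25}.

Two quantitative questions remain. For constant $\varepsilon$ and instances of size polynomial in $n$, the balance needed for exact representation lies between order $1/n$ and order $\sqrt{\log n/n}$, and we do not know where. We also do not know whether the dependence on $s$ or $\varepsilon$ is necessary once $\delta$ is fixed. The instance of Proposition~\ref{prop:constant} does not settle this, because it is not balanced.

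Finally, Theorem~\ref{thm:dynamic} gives nearly equal chances, and it assumes that updates do not depend on who was selected. It would be interesting to combine local updates with exact equality, or to handle people who leave because of the outcome of a draw.

\begin{thebibliography}{99}
\bibitem{CV02} R.~Carr and S.~Vempala. Randomized metarounding. \emph{Random Structures \& Algorithms}, 20(3):343--352, 2002.
\bibitem{CDKLNS17} S.~Chen, D.~Di~Castro, Z.~Karnin, L.~Lewin-Eytan, J.~Naor and R.~Schwartz. Correlated rounding of multiple uniform matroids and multi-label classification. In \emph{ICALP}, 2017.
\bibitem{DT98} J.-C.~Deville and Y.~Till\'e. Unequal probability sampling without replacement through a splitting method. \emph{Biometrika}, 85(1):89--101, 1998.
\bibitem{FGGHP21} B.~Flanigan, P.~G\"olz, A.~Gupta, B.~Hennig and A.~D.~Procaccia. Fair algorithms for selecting citizens' assemblies. \emph{Nature}, 596:548--552, 2021.
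\bibitem{FGGP20} B.~Flanigan, P.~G\"olz, A.~Gupta and A.~D.~Procaccia. Neutralizing self-selection bias in sampling for sortition. In \emph{NeurIPS}, 2020.
\bibitem{GPP22} P.~G\"olz, D.~Peters and A.~D.~Procaccia. In this apportionment lottery, the house always wins. arXiv:2202.11061, 2022.
\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HPST25} D.~Halpern, A.~D.~Procaccia, E.~Shapiro and N.~Talmon. Federated assemblies. In \emph{AAAI}, pages 13897--13904, 2025. arXiv:2405.19129.
\bibitem{KM26} Y.~H.~Kalayci and E.~Micha. Temporal panel selection in ongoing citizens' assemblies. arXiv:2602.16194, 2026.
\bibitem{KLM89} R.~M.~Karp, M.~Luby and N.~Madras. Monte-Carlo approximation algorithms for enumeration problems. \emph{Journal of Algorithms}, 10(3):429--448, 1989.
\bibitem{NRSSVW25} J.~Naor, N.~Raju, A.~Shetty, A.~Srinivasan, R.~Valieva and D.~Wajc. Dimension-free correlated sampling for the hypersimplex. arXiv:2511.13573, 2025.
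\bibitem{PS97} A.~Panconesi and A.~Srinivasan. Randomized distributed edge coloring via an extension of the Chernoff--Hoeffding bounds. \emph{SIAM Journal on Computing}, 26(2):350--368, 1997.
\bibitem{SSW25} U.~Schmidt-Kraepelin, W.~Suksompong and S.~Wijaya. On multi-level apportionment. arXiv:2511.10000, 2025.
\bibitem{ST25} E.~Shapiro and N.~Talmon. Grassroots federation: Fair democratic governance at scale. Preprint, 2025.
\bibitem{Sri01} A.~Srinivasan. Distributions on level-sets with applications to approximation algorithms. In \emph{FOCS}, 2001.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

Fix a binary tree of height $H=O(\log|J|)$ with leaf set $J$, in which each block is the leaf set of a subtree. For a tree node $z$, let $r_z$ be the sum of $r$ below $z$. We round every $r_z$ to a neighboring integer $X_z$ with mean $r_z$. At the root there is nothing to round.

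Let $z$ have children $z_1,z_2$, and let $a,b$ be the fractional parts of $r_{z_1},r_{z_2}$. Give the pair of bits $(X_{z_1}-\floor{r_{z_1}},\,X_{z_2}-\floor{r_{z_2}})$ the following law.
\begin{itemize}
\item If $a+b<1$, it is $(1,0)$, $(0,1)$ or $(0,0)$ with probabilities $a$, $b$ and $1-a-b$.
\item If $a+b\ge1$, it is $(1,0)$, $(0,1)$ or $(1,1)$ with probabilities $1-b$, $1-a$ and $a+b-1$.
\end{itemize}
The bits have means $a$ and $b$, and $X_{z_1}+X_{z_2}$ has the law required of $X_z$. Going down the tree, draw each pair conditional on its sum being $X_z$. The values at the leaves form $\xi$, and (a) holds.

For (b), let $F_z(k)$ be the expectation of $\prod_{j\text{ below }z}(1+\theta_j\xi_j)$ given $X_z=k$. Raising $X_z$ by one raises exactly one of $X_{z_1},X_{z_2}$. By induction, the functions $F_z$ are all nondecreasing if $\theta\ge0$, and all nonincreasing if $-1\le\theta\le0$. They are also nonnegative. The two bits have covariance $-ab$ or $-(1-a)(1-b)$, so
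\[
\E F_z(X_z)=\E\big[F_{z_1}(X_{z_1})F_{z_2}(X_{z_2})\big]\le\E F_{z_1}(X_{z_1})\cdot\E F_{z_2}(X_{z_2}).
\]
Induction gives~\eqref{eq:nc}.

For (c), cut the segment from $r$ to $r'$ into polynomially many pieces, inside each of which no $\floor{r_z}$ changes. By composing couplings, it suffices to treat one piece. We use the floors from its interior at both ends, where the formulas above remain valid by continuity.

Couple the two roundings from the top down. If $X_z\ne X'_z$, they disagree at exactly one child of $z$. If $X_z=X'_z$, a disagreement can arise only when exactly one of the two bits is one. We then couple the choice of that bit optimally. Suppose that we are in the first case above, and put $P=a+b$ and $P'=a'+b'$. If $P$ or $P'$ is zero, this situation never occurs. Otherwise, it occurs and creates a disagreement with probability at most
\[
\min(P,P')\,\Big|\frac aP-\frac{a'}{P'}\Big|=\frac{|ab'-a'b|}{\max(P,P')}\le|a-a'|+|b-b'| .
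\]
The second case is the same with $(1-b,1-a)$ in place of $(a,b)$. Each such event creates two disagreements. Every level of the tree therefore adds at most $2\|r-r'\|_1$ disagreements in expectation, and $\E\|\xi-\xi'\|_1\le2H\|r-r'\|_1$. \qed

\section{Proof of Theorem~\ref{thm:dynamic}}\label{app:dynamic}

\paragraph{Implementation.}
Each person has her own independent coins, which are redrawn only when she is updated. At each leaf she has a uniform key and a coin for (C1), and $A_\ell$ consists of the $n$ members with the lowest keys. At each federation she has a designation, a uniform priority, and a uniform number that decides her membership in the core if she has no ticket. The shifts $u_e$ are drawn once.

Since $M_e\le\mu_e\le n$, we can give each edge a fixed block of $n+2$ coordinates. These are the ordinary tickets $1,\dots,n$, which have value zero beyond $M_e$, and the two blanks. After an update, we revise the draw at each affected federation by Lemma~\ref{lem:round}(c). Everyone other than the updated person keeps her ticket if she is still in $W_e$ and its number is still at most $M_e$. The other members of $W_e$ receive the lowest free tickets numbered at most $M_e$, in a fixed order, as long as there are any.

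Given the shifts, the draws at $f$ are independent of who holds which ticket. So the cores form a core process at every time.

On a typical edge, $\eta\le\delta$ gives
\[
|W_e|\ge(1-3\delta/4)\mu_e\ge\rho_e\mu_e+1\ge K_e,\qquad |W_e|\ge\mu_e/4 .
\]
At a sound federation, order $W_e$ by putting the members of $C_f$ first and otherwise by priority. Let $B_e$ consist of the first $K_e$ people. At other federations, use a fixed deterministic completion rule. The proof of Theorem~\ref{thm:near} now applies at each time, and nothing changes at unaffected nodes.

Fix an update of a person $i$, and use primes for values after it. Populations change in size by at most one, so corresponding values of $p_v$ and $\rho_e$ are within constant factors. Some edge is atypical before or after the update with probability at most $2s^{-97}$. This event contributes only $O(s^{-90})$ to each expectation below, which is negligible because $p_v\ge1/s$.

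\paragraph{Changes in the draw.}
Let $f$ be affected. Let $\chi_e$ indicate that the child on $e$ is affected, and put $k_f=\sum_{e\in E(f)}\chi_e\ge1$. Both $w_e$ and $|N_c|$ change by at most $\chi_e$, and $|N_f|$ changes by at most one. Hence
\[
|\rho_e-\rho'_e|=O\Big(\frac{\chi_e+\rho_e}{|N_f|}\Big),\qquad
\E|M_e-M'_e|=|\mu_e-\mu'_e|=O(\chi_ep_c),\qquad
n|q_e-q'_e|=O\big((\chi_e+q_e)p_f\big).
\]
The values of the ordinary tickets of $e$ change in total by at most $M_e|\rho_e-\rho'_e|+\rho'_e|M_e-M'_e|$. This has expectation $O((\chi_e+q_e)p_f)$, since $M_e\le n$ and $M_e\rho_e\le nq_e$. The blanks change by at most the same amount plus $n|q_e-q'_e|$. Summing over $e$ and applying Lemma~\ref{lem:round}(c), the expected number of tickets at $f$ whose outcome changes is $O(k_fp_f\log s)$. This also bounds $\sum_{e\in E(f)}\E|K_e-K'_e|$.

\paragraph{Where changes originate.}
For a person $j\ne i$, say that a change \emph{originates} at a node $g$ if $j\in C_g\triangle C'_g$ and either $g$ is a leaf or $j\in W_e\cap W'_e$ for some $e\in E(g)$. Let $o_g$ be the expected number of such people. At unaffected nodes, $o_g=0$.

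At an affected leaf, at most one person other than $i$ enters or leaves the assembly, and only if $i\in A_g\cup A'_g$. So $o_g=O(p_g)$.

At an affected federation with typical edges, a change can originate in two ways. The person's ticket may change its outcome, or she may be moved to another ticket. At most $|M_e-M'_e|$ people are moved on $e$. Each of them wins before or after the update with probability at most $\rho_e+\rho'_e$, because ticket holdings do not depend on the draws. So $o_g=O(k_gp_g\log s)$.

\paragraph{How changes travel.}
Fix an affected federation $v$. Suppose that $j\ne i$ lies in $W_e\setminus W'_e$ for some $e=(v,c)$. Follow her designations down from $c$. She is in the old core at every node on this path. Let $g$ be the last node of the initial stretch on which she is absent from the new core. Then her change originates at $g$, and before the update she was kept at every node of the path from the parent of $g$ up to $c$.

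Condition on all designations, and on all randomness at $g$ and at earlier nodes. Applying (C3) along the path shows that she is kept at all those nodes with probability $p_c/p_g$, as the product of the rates $\rho$ telescopes. Multiplying by $\rho_e$ gives $p_v/p_g$. The case $j\in W'_e\setminus W_e$ is symmetric, and $i$ herself contributes $O(p_v)$ by Lemma~\ref{lem:core}. Therefore
\begin{equation}\label{eq:travel}
\sum_{e\in E(v)}\rho_e\,\E|W_e\triangle W'_e|=O\Big(p_v+\sum_{g\text{ below }v}\frac{p_v}{p_g}\,o_g\Big)=O(d_vp_v\log s).
\end{equation}

\paragraph{Changes in the delegations.}
Suppose that $v$ is sound before and after the update. Condition on the designations at $v$ and on all randomness at earlier nodes. A given $j\in W_e$ is in $C_v$ with probability $\rho_e$. If $b\le K_e$ members of $W_e$ are in the core, any other member is seated by priority with probability $(K_e-b)/(|W_e|-b)\le K_e/|W_e|$. As $|W_e|\ge\mu_e/4$ and $\E K_e=\rho_e\mu_e$, we get $\Pr[j\in B_e]\le5\rho_e$. The same bound holds after the update.

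Let $U_e$ consist of the people $j\ne i$ in $W_e\cap W'_e$ whose membership in the core of $v$ does not change. Their relative order does not change either, so $B_e\cap U_e$ and $B'_e\cap U_e$ are nested. It follows that
\[
|B_e\triangle B'_e|\le|K_e-K'_e|+2|B_e\setminus U_e|+2|B'_e\setminus U_e| .
\]
A member of $B_e\setminus U_e$ is either $i$, a person whose change originates at $v$, or a member of $W_e\setminus W'_e$. Summed over $e\in E(v)$, these three kinds contribute $O(p_v)$, at most $o_v$, and at most five times~\eqref{eq:travel} in expectation. The sets $B'_e\setminus U_e$ are bounded in the same way. Together with the bound on the counts, this gives $\E|A_v\triangle A'_v|=O(d_vp_v\log s)$. If $v$ is a leaf, the assembly changes only when $i\in A_v\cup A'_v$, and then by one replacement, which gives $O(p_v)$. \qed

\end{document}
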